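\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\usepackage[colorlinks]{hyperref}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\prim}{\mathrm{prim}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\im}{im}

\title{Monodromy in the space of symmetric hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Brazelton and Raman showed that smooth cubic surfaces defined by symmetric polynomials have monodromy group the Klein 4-group, which is the centralizer of $S_4$ in $W(E_6)$. We study the same problem for symmetric forms of every degree $d\ge3$ in any number $n\ge3$ of variables. We determine the connected Zariski closure of the monodromy group, and prove that the group has finite index in the expected centralizer if and only if $d\ge4$ or $n\le6$. Thus symmetric cubics in seven or more variables have thin monodromy, and all the other families have arithmetic monodromy. For cubics we give explicit generators.
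\end{abstract}
\maketitle

\section{Introduction}

The Galois group $W(E_6)$ of the 27 lines, which goes back to Jordan, is also the monodromy group of the cohomology of cubic surfaces. In this form it has an analog in every degree and dimension. Beauville \cite{Be}, building on work of Ebeling and Janssen, showed that the monodromy group of all smooth hypersurfaces of a given degree has finite index in the isometry group of the primitive lattice.

Brazelton and Raman \cite{BR} restricted the problem to cubic surfaces defined by symmetric polynomials, and found by certified path tracking that the monodromy group is the centralizer $C_{W(E_6)}(S_4)\cong K_4$. Landi \cite{La} reproved this using stacks and treated further groups. Pichon-Pharabod and Telen \cite{PT} computed many examples numerically, including families of quartic surfaces, and Brazelton, Landi and Raman \cite{BLR} settled the lines on cubic surfaces and the bitangents to plane quartics for every automorphism group. These results concern individual families of small degree and dimension.

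In this paper we treat \textit{symmetric hypersurfaces of all degrees and dimensions}. The delicate range is that of fixed degree and many variables. There the number of parameters stays bounded, the linear system has a large base locus, and the middle Betti number grows exponentially. We find that the monodromy still fills out the centralizer up to finite index from degree four on, and that it does not in degree three.

\subsection{Main results}
Fix $n,d\ge3$, and let $X\subset\PP^{n-1}$ be a smooth hypersurface defined by a symmetric form of degree $d$. Let $\Gamma=\Gamma_{n,d}$ be the monodromy group of the space of all such forms, acting on $H^{n-2}_\prim(X,\Z)$. It commutes with $S_n$. If $n$ is even and $d$ is odd there is a second constraint. For each perfect matching $\pi$ of $\{1,\dots,n\}$, the linear space
\[L_\pi=\{x_i+x_j=0\text{ for all }\{i,j\}\in\pi\}\]
lies on $X$, because on $L_\pi$ the map $x\mapsto-x$ is a permutation of coordinates. For cubic surfaces these are the three fixed lines of \cite{BR}. Let $C_{n,d}\supset\Gamma_{n,d}$ be the group of isometries of $H^{n-2}_\prim(X,\Z)$ which commute with $S_n$ and, when $n$ is even and $d$ is odd, fix the primitive parts of the classes $[L_\pi]$.

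\begin{theorem}\label{A}
The group $\Gamma_{n,d}$ has finite index in $C_{n,d}$ if and only if $d\ge4$ or $n\le6$.
\end{theorem}

To describe these groups, put $r=d-1$, and let $H\subset H^{n-2}_\prim(X,\Q)$ be the orthogonal complement of the $L_\pi$, if there are any. For a partition $\lambda$ of $n$ with Specht module $S^\lambda$, set
\[H_\lambda=\operatorname{Hom}_{S_n}(\sgn\otimes S^\lambda,H),\qquad w(\lambda)=\sum h(r-h),\]
where $h$ runs over the column heights of $\lambda$. Call $\lambda$ \textit{large} if it has at most $r$ rows and $w(\lambda)\ge d$ (for $n$ odd) or $w(\lambda)\ge2d$ (for $n$ even). Let $G_\lambda$ be $\Sp(H_\lambda)$ for $n$ odd and $\SO(H_\lambda)$ for $n$ even.

\begin{theorem}\label{B}
For all $n,d\ge3$, the Zariski closures of $\Gamma_{n,d}$ and $C_{n,d}$ both have identity component $\prod_{\lambda\text{ large}}G_\lambda$.
\end{theorem}

So $\Gamma_{n,3}$ is thin for $n\ge7$. Taking $\lambda=(n)$ shows that cubic surfaces are the only case in which $\Gamma_{n,d}$ is finite. For symmetric quintic threefolds we get an arithmetic subgroup of $\Sp_{12}\times\Sp_{16}\times\Sp_{12}\times\Sp_8\times\Sp_4$.

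We do not compute the index when $d\ge4$, but for cubics we determine the group exactly. Given $m$, define a bilinear form and operators on symbols $\epsilon_0,\epsilon_1,\dots$ by
\begin{equation}\label{pascal}
(\epsilon_i,\epsilon_j)=\binom mj\binom ji+(-1)^n\binom mi\binom ij,\qquad T_i(x)=x-\binom mi^{-1}(x,\epsilon_i)\,\epsilon_i,
\end{equation}
and put $T_i=1$ for $i<0$. Let $W_m$ be the span of the $\epsilon_i$ with $0\le i<m/2$, modulo its radical.

\begin{theorem}\label{Cubic}
For $d=3$ we have $H_{(n-j,j)}\cong W_{n-2j}$, and all other $H_\lambda$ vanish. The group $\Gamma_{n,3}$ has generators indexed by $0\le i<n/2$, of which the $i$th acts on $W_{n-2j}$ as $T_{i-j}$.
\end{theorem}

For $n=4$ this gives the Klein 4-group of \cite{BR} by hand (Example \ref{K4}).

\subsection{Paper structure}
In Section \ref{s2} we develop Picard--Lefschetz theory for a small family of symmetric hypersurfaces, which is the only family used in the proofs for $d\ge4$. In Section \ref{s3} we prove Theorem \ref{B} by a Fourier transform. Section \ref{s4} collects the group theory we need, and Section \ref{s5} applies it to prove Theorem \ref{A} for $d\ge4$. Section \ref{s6} treats cubics.

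\subsection{Notation}
Cohomology and Milnor lattices have rational coefficients, and we identify $H_{n-2}(X)$ with $H^{n-2}(X)$. For $n$ even we normalize the intersection form so that vanishing cycles have square $+2$. We use Picard--Lefschetz theory as in \cite{AGV}.
\begin{center}
\begin{tabular}{l|l}
\hline
\textbf{notation}&\textbf{meaning}\\ \hline
$V_\lambda$, $K_{\lambda\mu}$&the irreducible $\GL_r$-module, and the multiplicity of the weight $\mu$ in it\\
$\Delta_\lambda$, $b(\lambda)$&the product of the Vandermonde determinants of the columns, and its degree\\
$a\wedge b$&the operator $x\mapsto(x,a)b-(x,b)a$\\
$[I\subset J]$&$1$ if $I\subset J$, and $0$ otherwise
\end{tabular}
\end{center}

\section{Symmetric pencils}\label{s2}

\subsection{Hodge numbers}
Apply Griffiths' residue calculus \cite{Gr} to the Fermat hypersurface, whose Jacobian ring is $(\C[x]/x^r)^{\otimes n}$. The volume form transforms by $\sgn$. By Schur--Weyl duality, the multiplicity of $\sgn\otimes S^\lambda$ in $H_\prim^{n-1-p,p-1}$ is the coefficient of $q^{pd-n}$ in the Schur polynomial $s_\lambda(1,q,\dots,q^{r-1})$. This polynomial vanishes if $\lambda$ has more than $r$ rows. Otherwise it is unimodal, with extreme terms $q^{b(\lambda)}$ and $q^{b(\lambda)+w(\lambda)}$, and
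\begin{equation}\label{bw}
2b(\lambda)+w(\lambda)=nd-2n.
\end{equation}
Hence $\lambda$ is large exactly when $H_\lambda$ has a nonzero Hodge piece $H^{p,q}$ with $p\ne q$. The other $H_\lambda$ are zero or definite, so $C_{n,d}$ is commensurable with $\prod_{\lambda\text{ large}}G_\lambda(\Z)$.

\subsection{Twists}
Let $Q$ be a polynomial with $Q'=x^r+(\text{terms of degree}\le r-2)$, and put
\[X^\circ=\Big\{x\in\C^n:\sum x_i=u,\ \sum Q(x_i)=t\Big\}.\]
Use the coordinates $y_i=x_i-u/n$ on $Y=\{\sum y_i=0\}$, and homogenize with a variable $s$. Since $Y\oplus\C$ is the permutation representation, the closure $X$ of $X^\circ$ is a symmetric hypersurface. Its equation is $\frac1d\sum y_i^d+\frac un s\sum y_i^r+O(s^2)$. The section $X_\infty=\{s=0\}$ does not depend on $(Q,u,t)$. It is singular where $y_1^r=\dots=y_n^r$, and these points are nodes. So $X$ is smooth along $X_\infty$ if $u\ne0$, and its singularities on $X_\infty$ always have corank at most one.

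A point is critical for $g=\sum Q(x_i)$ on $\{\sum x_i=u\}$ when its coordinates are all among the roots $z_1,\dots,z_r$ of $Q'=\xi$, for some $\xi$. It has \textit{type} $\mu$, taken up to order, if $z_j$ occurs $\mu_j$ times. Then
\[u=u_\mu(\xi):=\sum\mu_jz_j,\qquad t=\sum\mu_jQ(z_j),\qquad dt=\xi\,du.\]
When the $z_j$ are distinct, the Hessian is nondegenerate if $u_\mu'=\sum\mu_j/Q''(z_j)\ne0$, and has corank one otherwise. In particular, for any $Q$ and general $u$ the function $g$ is Morse.

Now let $Q$ be general. The Galois group of $Q'=\xi$ is then $S_r$, so $\sum\mu_jz_j$ is constant only if all the $\mu_j$ are equal. Each nonconstant type therefore traces out an irreducible curve $D_\mu$ in the $(u,t)$-plane. A local branch of this curve determines its slope $\xi$, hence the function $u_\mu(\xi)$, hence $\mu$. So for general $u$, each critical value of $g$ comes from a single $S_n$-orbit.

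\begin{definition}
A \textit{$\mu$-twist} is a conjugate in $\Gamma$ of the monodromy around $D_\mu$. It is the product of the Picard--Lefschetz transformations of an orbit of disjoint vanishing cycles.
\end{definition}

This conjugacy class does not depend on $Q$, since the curves $D_\mu$ sweep out an irreducible variety. The stabilizer $S_\mu$ of a node acts on its vanishing cycle by the determinant, which is $\sgn$. By Young's rule, a $\mu$-twist $T$ satisfies
\begin{equation}\label{rank}
\operatorname{rank}(T-1\mid H_\lambda)\le K_{\lambda\mu}.
\end{equation}
For $n$ even equality holds, $T^2=1$, and $\im(T-1)$ is positive definite. Recall that $K_{\lambda\lambda}=1$, and that $K_{\lambda\mu}=0$ unless $\lambda$ dominates $\mu$.

Given an orbit of isolated critical points for any $(Q,u)$, we can Morsify it by making $(Q,u)$ general. Thus each of the resulting twists lies in $\Gamma$, whatever other singularities the hypersurface has.

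\subsection{Double roots}
\begin{lemma}\label{gram}
(1) Suppose $Q'$ has one double root and simple roots $z_3,\dots,z_r$. Let $x^0$ be a critical point with $k\ge1$ coordinates at the double root and the others at simple roots, $l_b$ of them at $z_b$. Assume
\[\theta:=\sum_b(l_b-k/2)/Q''(z_b)\ne0.\]
Then $x^0$ is an isolated critical point. Its Milnor lattice has a basis of vanishing cycles $\delta_I$, of type $(k-|I|,|I|,l_3,\dots,l_r)$, indexed by $I\subset\{1,\dots,k\}$ with $|I|\le k/2$. We have $\sigma\delta_I=\sgn(\sigma)\delta_{\sigma I}$ for $\sigma\in S_k$ and, up to a global sign,
\[(\delta_I,\delta_J)=[I\subset J]+(-1)^n[J\subset I].\]
(2) If $d=3$ and $u\ne0$, the same formulas with $k=n$ and $|I|<n/2$ describe a distinguished system of vanishing cycles for all the critical points of $g$.
\end{lemma}

If some $l_b\ne k/2$, then $\theta\ne0$ for general positions of the roots, as we see by letting $z_b$ approach the double root.

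\begin{proof}
For $c\ge0$ and $\xi>0$, consider the function
\[F_{c,\xi}=\tfrac13\sum y_i^3+\tfrac c2\Big(\sum y_i\Big)^2-\xi\sum y_i\]
on $\C^k$. Given $I$, put $j=k-2|I|$, and let $\sigma$ be the positive root of $\sigma^2+cj\sigma=\xi$. The point with $y_i=-\sigma$ on $I$ and $y_i=\sigma$ elsewhere is critical, and this gives all $2^k$ critical points. The critical value has derivative $-\frac23\sigma^3$ with respect to $j$, so the critical values remain real and ordered by $|I|$. As the leading form is fixed, the basis defined by paths in the upper half plane has the same Seifert matrix for all $(c,\xi)$. At $c=0$ this matrix is $[I\subset J]$, by the Sebastiani--Thom theorem.

Let $\xi=c\to\infty$. After adding $c/2$ and rescaling the coordinate normal to $\{\sum y_i=1\}$, the function converges to a suspension of $\frac13\sum y_i^3$ on that hyperplane. The points with $j>0$ converge to its critical points, and the other critical values tend to $+\infty$. This proves (2). If instead $c=1$ and $\xi\to0$, the points with $j\ge0$ tend to the origin and the others have positive limiting values. So the germ of $F_{1,0}$ has the basis described in (1).

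It remains to reduce to this germ. The function $g$ is equivariantly stably equivalent to $\sum Q(x_i)-\eta(\sum x_i-u)$ on $\C^{n+1}$. Splitting off the coordinates at simple roots leaves
\[\sum_{i\le k}P(y_i)-\eta\Big(\sum y_i-\varepsilon\Big)+\psi(\eta),\]
where $P$ vanishes to order exactly three, $\psi=O(\eta^2)$, and $\varepsilon$ is the displacement of $u$. The critical points satisfy $\varepsilon=\text{const}\cdot j\sqrt\eta+\theta\eta+\cdots$ with a nonzero constant. So as long as $\theta\ne0$, there is one nearby critical point for each $I$ with $j\ge0$. We may therefore deform $(P,\psi)$ to $(y^3/3,-\eta^2/2)$ with constant Milnor number. Eliminating $\eta$ gives $F_{1,\varepsilon}$ up to a constant.
\end{proof}

The span of all subsets is $(\Q^2)^{\otimes k}=\bigoplus_m\operatorname{Sym}^m\Q^2\otimes S^{(\frac{k+m}2,\frac{k-m}2)}$, and $[I\subset J]$ is the matrix of the exponential of the raising operator. So the lattice in (1) is
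\begin{equation}\label{Mm}
M=\bigoplus_mM_m\otimes\sgn\otimes S^{(\frac{k+m}2,\frac{k-m}2)},
\end{equation}
where $M_m$ does not depend on $k$, apart from a shift of $|I|$ by $(k-m)/2$. Taking $k=m$ and $\epsilon_i=\sum_{|I|=i}\delta_I$, we see that $M_m$ has basis $\epsilon_i$ for $0\le i\le m/2$, with form and twists given by \eqref{pascal}.

\subsection{Detecting local cycles}
A cycle near a singular point can be null-homologous in $X$. We will exclude this by integrating a residue.

\begin{lemma}\label{period}
Let $x^0$ be a singular point of the affine part of a member $X_0$ of our family. Give positive weights to linear coordinates centered at $x^0$. Suppose that the equation has initial form $G$ of weight $1$, and that $\Delta_\lambda\,dx$ has initial form $\Delta_0\,dx$ of integer weight $p$, with $pd-n\ge b(\lambda)$. Assume one of the following:
\begin{enumerate}
\item $G$ has an isolated singularity, and $\Delta_0$ is not in its Jacobian ideal;
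\item $n=2p+2$, and $G$ has a singular point $y\ne0$ with Hessian of rank $n-2$ and $\Delta_0(y)\ne0$.
\end{enumerate}
Then there is an $(n-2)$-cycle in the smooth locus of $X_0$, which can be moved within that locus arbitrarily close to $x^0$, and whose class on a nearby smooth $X$ has a nonzero $\sgn\otimes S^\lambda$ component.
\end{lemma}
\begin{proof}
Suppose first that $\omega_0=\operatorname{Res}(\Delta_0\,dx/G^p)$ has a nonzero period on a cycle $\gamma$ in the smooth locus of $\{G=0\}$. Weighted rescaling deforms $\gamma$ to cycles in $X_0$ shrinking to $x^0$. The periods on them of
\[\omega=\operatorname{Res}\big(s^{pd-n-b(\lambda)}\Delta_\lambda\,\Omega/f^p\big),\]
where $f$ is the homogeneous equation and $\Omega$ the projective volume form, converge to $\int_\gamma\omega_0$. By continuity the period on a nearby $X$ is nonzero. Since $\Delta_\lambda$ generates $S^\lambda$, the form $\omega$ lies in the required isotypic component.

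It remains to see that $\omega_0$ is not exact. In case (1) this is the weighted form of Griffiths' theorem \cite{St1}. In case (2), take a slice at $y$ transverse to the $\C^*$-orbit. Then $\omega_0$ pulls back to $\frac{d\tau}\tau\wedge\operatorname{Res}(a\,dv/G^p)$, where $G$ has a node in $2p$ variables $v$ and $a(y)\ne0$. The second factor has a nonzero period by case (1) and rescaling. We take the product of that cycle with a circle.
\end{proof}

For $n$ odd and $\lambda$ large, apply the lemma with $p=(n-1)/2$ to the node whose coordinates in row $j$ of $\lambda$ equal $z_j$. The degree condition holds by \eqref{bw}. Together with \eqref{rank}, this shows for both parities of $n$ that \textit{a $\lambda$-twist is a nontrivial reflection or transvection on $H_\lambda$ when $\lambda$ is large}. For $n$ even it follows that $H_\lambda$ is indefinite: the vanishing cycle is positive, and the Hodge pieces next to the middle one are negative.

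\section{Calculating the Zariski closure}\label{s3}

Fix a general $Q$. Let $\Gamma_Q\subset\Gamma$ be the monodromy group over the $(u,t)$-plane, and $\Pi$ its normal subgroup coming from a pencil with $u$ fixed and general.

Let $\mathcal A_Q$ be the Airy connection on the $\xi$-line, of rank $r$, whose fiber is $H^1_{\mathrm{dR}}(\mathbb A^1,e^{Q(x)+\xi x})$. By Katz \cite[\S4.2]{Ka}, its differential Galois group is $\Sp_r$ if $Q'$ is an even polynomial, and $\SL_r$ otherwise. The K\"unneth formula identifies the twisted cohomology of $e^{\sum Q(x_i)+\xi\sum x_i}$ on $\C^n$ with $\sgn\otimes\mathcal A_Q^{\otimes n}$, in degree $n$. This link between Airy connections and power sums was used by Sabbah--Yu \cite{SY} and Qin \cite{Qi} to compute Hodge numbers.

\begin{proposition}\label{fixed}
A primitive class is fixed by $\Pi$ if and only if it vanishes on $X^\circ$. If $d$ is odd then $H^\Pi=0$. If $d$ is even then $H_\lambda^\Pi=0$ unless $\lambda$ has $r$ equal rows.
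\end{proposition}
\begin{proof}
A fixed class extends to the total space of the pencil over $\C$, by the global invariant cycle theorem \cite{De}. The complement of $X_\infty\times\C$ in this space is $\C^{n-1}$, so the class vanishes on $X^\circ$. Conversely, such a class is represented by a cycle in $X_\infty$, and so it is fixed.

By Lefschetz duality, the fixed primitive classes thus form a quotient of $\widetilde H^{n-3}(\PP(Y)\smallsetminus X_\infty)$. This embeds in the reduced cohomology of the Milnor fiber $\{y\in Y:\sum y_i^d=1\}$ in degree $n-3$, which over $\C$ is $H^{n-2}_{\mathrm{dR}}(Y,e^{\sum y_i^d/d})$ by \cite{DS}. Introducing a Lagrange multiplier $\xi$ for the equation of $Y$ identifies the last group with
\[\sgn\otimes H^0_{\mathrm{dR}}(\mathbb A^1,\mathcal A_{x^d/d}^{\otimes n})=\sgn\otimes\big((\C^r)^{\otimes n}\big)^{G_0}.\]
Here $G_0=\SL_r$ for $d$ even and $G_0=\Sp_r$ for $d$ odd. This finishes the proof unless $d$ is odd and $n$ is even.

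In that case, let $c$ be the number of cycles of $\pi\cup\pi'$, so that $L_\pi\cap L_{\pi'}=\PP^{c-1}$. The excess intersection formula gives $L_\pi\cdot L_{\pi'}=(1-(-r)^c)/d$, so the primitive parts have intersection number $-(-r)^c/d$. Up to signs, $((-r)^c)$ is the Gram matrix of the standard spanning set of $\Sp_r$-invariant tensors. Its rank is therefore the dimension of the invariants, and the $L_\pi$ account for all fixed classes.
\end{proof}

\begin{proposition}\label{irred}
If $\lambda$ is large, then $\Gamma_Q$ acts irreducibly on $H_\lambda\otimes\C$.
\end{proposition}
\begin{proof}
Let $\phi=(\sum x_i,\sum Q(x_i)):\C^n\to\C^2$, and let $\mathcal G$ be the multiplicity module of $\sgn\otimes S^\lambda$ in $\mathcal H^0\phi_+\mathcal O$. It is regular holonomic, and its general fiber is the corresponding multiplicity space of $H^{n-2}(X^\circ,\C)$. By Proposition \ref{fixed} this contains $H_\lambda\otimes\C$.

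Let $(\xi,\tau)$ be dual to $(u,t)$. By the K\"unneth formula, the Fourier transform of $\mathcal G$ is a vector bundle with connection on $\{\tau\ne0\}$, whose restriction to $\tau=1$ is the Schur functor $\mathbb S_\lambda\mathcal A_Q$. This is irreducible, since $\mathcal A_Q$ has Galois group $\SL_r$. So all composition factors of the Fourier transform but one are supported on $\tau=0$. The corresponding factors of $\mathcal G$ are pulled back from the $u$-line, and $\Pi$ acts trivially on them. But $H_\lambda$ is semisimple \cite{De} and has no $\Pi$-invariants.
\end{proof}

\begin{proposition}\label{dense}
If $\lambda$ is large, then the Zariski closure of $\Gamma_Q$ on $H_\lambda$ contains $G_\lambda$.
\end{proposition}
\begin{proof}
Join two of the lines $\im(T-1)\subset H_\lambda$, where $T$ runs over the meridians of $D_\lambda$, when they are not orthogonal. By irreducibility, the connected components of this graph span an orthogonal decomposition $H_\lambda=H_1\oplus\dots\oplus H_c$, permuted transitively by $\Gamma_Q$. We claim that $c=1$.

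A meridian $T$ of any $D_\mu$ preserves each $H_i$. For $n$ odd this holds because $T$ is unipotent. For $n$ even, $T-1$ would otherwise embed the indefinite space $H_i$ in a definite one, doubling the form. So the permutation action factors through $\pi_1(\{u\ne0\})$, and defines the cover obtained by adjoining $u^{1/c}$. Along $D_\lambda$ the vanishing cycle selects a sheet of this cover. Hence $\sum\lambda_jz_j$ is a $c$th power in $\C(z_1,\dots,z_r)$. We can embed this field in $\C((\xi^{-1/r}))$ so that $z_j\sim\zeta_j\xi^{1/r}$, for any ordering $\zeta_j$ of the $r$th roots of unity. As the $\lambda_j$ are not all equal, some ordering has $\sum\lambda_j\zeta_j\ne0$. Then $\sum\lambda_jz_j$ has a simple pole, so $c=1$.

The identity component $G$ of the closure is semisimple \cite{De}. It is nontrivial, since a finite absolutely irreducible rational representation preserves neither an indefinite nor a symplectic form. Its isotypic components are permuted transitively and have dimension at least two, so each reflection or transvection preserves them. Since $c=1$, there is only one. Thus $H_\lambda\otimes\C$ is the tensor product of an irreducible $G$-module and a multiplicity space, and $\Gamma_Q$ acts by tensor products of operators. The existence of $T$ with $T-1$ of rank one forces the multiplicity to be one. Finally, a connected irreducible subgroup of $\SL$ normalized by a reflection or transvection is $\SL$, $\SO$ or $\Sp$ \cite[Proposition 6.4]{BH}. So $G=G_\lambda$.
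\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Let $\Gamma^\lambda\subset\Gamma$ be the normal subgroup generated by the $\lambda$-twists. For $\lambda$ large, the closure of its image on $H_\lambda$ is normalized by $G_\lambda$ and contains a reflection or transvection, so it contains $G_\lambda$. By \eqref{rank}, $\Gamma^\lambda$ acts trivially on $H_{\lambda'}$ unless $\lambda'$ dominates $\lambda$. By descending induction in the dominance order, the closure of $\Gamma$ contains each factor $G_\lambda$.
\end{proof}

\section{Arithmeticity via unipotent elements}\label{s4}

In this section $V$ is a rational vector space with a nondegenerate form, and $\Lambda$ is a group of isometries preserving a lattice. We assume that the Zariski closure of $\Lambda$ contains $\Sp(V)$ or $\SO(V)$. We will use Margulis' normal subgroup theorem \cite{Ma}: in an irreducible arithmetic lattice of real rank at least two, every noncentral normal subgroup has finite index.

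\subsection{Symplectic groups}
\begin{lemma}[Singh--Venkataramana]\label{sp}
Suppose that two transvections in $\Lambda$, with directions spanning a nondegenerate plane $W$, generate an arithmetic subgroup of $\SL(W)$. Then $\Lambda$ is arithmetic.
\end{lemma}
\begin{proof}
We may assume $W\ne V$. Take a third transvection $T\in\Lambda$ with direction $v\notin W\cup W^\perp$, and put $W'=W+\Q v$. On $W'$ modulo its radical, a positive power of $T$ agrees with a word in the first two transvections. The two differ on $W'$, since only the word preserves $W$. So the three transvections generate a nontrivial element of the unipotent radical of $\Sp(W')$, which is the hypothesis of \cite[Theorem 1.2]{SV}.
\end{proof}

\subsection{Orthogonal groups}
Let the form be symmetric, and suppose that $\Lambda$ contains a reflection $s_\delta$. We call the vectors in $\Lambda\delta$ \textit{roots}. They are Zariski dense in an affine quadric. For an isotropic vector $e\ne0$, the set
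\[A_\Lambda(e)=\{v\in e^\perp/e:\exp(k\,e\wedge v)\in\Lambda\text{ for some integer }k\ge1\}\]
is a rational subspace, stable under the stabilizer of $e$.

We use the following case of the theorem of Benoist and Miquel \cite{BM}, which extends work of Raghunathan, Venkataramana and Oh. Let $W$ be a nondegenerate rational quadratic space of real rank at least two, other than a sum of two hyperbolic planes. A group of integral isometries of $W$ is arithmetic if it contains lattices in the unipotent radicals attached to two non-orthogonal rational isotropic lines.

The next proof enlarges a subspace one reflection at a time, as Venkataramana does in \cite{Ve}. We add an argument with Pell's equation in order to allow rational rank one.

\begin{lemma}\label{so}
Let $A$ be an indefinite anisotropic rational plane. Let $v\mapsto N_v$ be a linear map $A\to\mathfrak{so}(V)$ with $\exp N_v\in\Lambda$ for $v$ in a lattice. Suppose that $N_vN_{v'}=(v,v')\Phi$ and $N_v\Phi=0$ for some operator $\Phi\ne0$. Then $\Lambda$ is an irreducible arithmetic lattice of real rank at least two. In particular, this holds if some $A_\Lambda(e)$ contains an indefinite anisotropic plane.
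\end{lemma}
\begin{proof}
Call a nondegenerate subspace $W$ \textit{full} if $\Lambda\cap\SO(W)$ is arithmetic in $\SO(W)$. Since $\Phi$ is self-adjoint, there is a root $\delta$ with $(\Phi\delta,\delta)\ne0$. The span $W$ of $\delta$, $\Phi\delta$ and the $N_v\delta$ is the sum of a hyperbolic plane and a plane similar to $A$. It is preserved by the group generated by $s_\delta$ and the $\exp N_v\in\Lambda$. On $W$ this group contains unipotent lattices attached to $\Phi\delta$ and $s_\delta\Phi\delta$, so it is arithmetic there. On $W^\perp$ it is abelian. Passing to its commutator subgroup shows that $W$ is full.

Now let $W\ne V$ be any full subspace containing this one. Choose a root $\delta=x+a$ with $0\ne x\in W$, $a\in W^\perp$ and $(a,a)\ne0$. We show that $W'=W+\Q a$ is full, which completes the proof by induction.

Choose an isotropic $e\in W$ with $(e,x)\ne0$, scaled so that $e':=s_\delta e=a+x'$ with $x'\in\langle e,x\rangle$. Then $(x',x')=-(a,a)$. The complement of $\langle e,x\rangle$ in $W$ is indefinite. So it contains a vector $v$ such that $\exp(e\wedge v)\in\Lambda$ and $D=-(a,a)(v,v)/4$ is a positive nonsquare integer. Choose an integer $k\ne0$ such that $1+Dk^2$ is a square, and put $g=\exp(k\,e'\wedge v)\in\Lambda$. The projection of $ga$ to $W$ is a nonzero multiple of
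\[v'=v-\tfrac k2(v,v)x',\qquad\text{and}\qquad(v',v')=(1+Dk^2)(v,v).\]
By Witt's theorem $W\cap gW=W\cap v'^\perp$ is isometric to $W\cap v^\perp$, so it contains an isotropic vector $e''$. Since $a$, $ga$ and $e''$ are independent, $W$ and $gW$ cut out distinct hyperplanes in $(W'\cap e''^\perp)/e''$. Both lie in $A_\Lambda(e'')$. So $\Lambda\cap\SO(W')$ contains a lattice in the unipotent radical attached to $e''$. Conjugating by $\Lambda\cap\SO(W)$ gives an opposite one, and $W'$ is full.
\end{proof}

Every nondegenerate indefinite rational space other than the hyperbolic plane contains an indefinite anisotropic plane.

\begin{lemma}\label{sq}
Suppose that $1+Z\in\Lambda$ with $Z\ne0$ and $Z^2=0$, and that $TZ=Z$ for some $T\in\Lambda$ of finite order, $T\ne1$. Then Lemma \ref{so} applies.
\end{lemma}
\begin{proof}
Put $I=\im Z$ and $E=\im(T-1)$. Then $E$ is nondegenerate and lies in $I^\perp=\ker Z$. Let $\mathfrak n$ be the rational Lie algebra of the unipotent group $\Lambda\cap\exp(I\wedge I^\perp)$. Let $\delta$ be a root with $e=Z\delta\ne0$. The product $s_\delta s_{\delta+e}$ shows that $\delta\in A_\Lambda(e)$, and hence $(T-1)\delta\in A_\Lambda(e)$. So $Zx\wedge(T-1)x\in\mathfrak n$ for all roots $x$, and by density for all $x\in V$. Polarizing against vectors of $E$ gives $I\wedge E\subset\mathfrak n$, and taking brackets gives $I\wedge I\subset\mathfrak n$. Thus $A_\Lambda(e)$ contains $\delta$, a vector of $I$ not orthogonal to $\delta$, and an anisotropic vector of $E$. These span a nondegenerate isotropic space of dimension three.
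\end{proof}

\section{Monodromy in degree at least four}\label{s5}

Throughout this section $r\ge3$ and $\lambda$ is large. We prove the following statement.
\begin{equation}\tag{$*$}
\text{The group $\Gamma^\lambda$ generated by the $\lambda$-twists has arithmetic image on $H_\lambda$.}
\end{equation}
This implies Theorem \ref{A} for $d\ge4$, by the induction used for Theorem \ref{B}. Indeed, if $\Gamma$ contains an arithmetic subgroup of $G_{\lambda'}$ for each large $\lambda'$ strictly dominating $\lambda$, we can use these to correct a finite index subgroup of $\Gamma^\lambda$ so that it acts only on $H_\lambda$.

By the normal subgroup theorem, $(*)$ holds as soon as the image of $\Gamma$ on $H_\lambda$ is an irreducible arithmetic lattice of rank at least two. Call a column of $\lambda$ \textit{short} if its height is less than $r$, and let $\ell$ be the number of short columns. When we specify $Q'$ by its roots, we translate them so that their sum is zero.

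\subsection{An odd number of variables}
\begin{proposition}
Statement $(*)$ holds when $n$ is odd.
\end{proposition}
\begin{proof}
Let $\mu$ be a type in which no value occurs more than $r-2$ times. Choose a general polynomial $R$ of degree $r-2$ and distinct points $z_j$ with $R(z_j)=\mu_j$, and let $Q'=\prod(x-z_j)$. The residue theorem gives $u_\mu'=\sum R(z_j)/Q''(z_j)=0$.

We can also arrange that $u=\sum(\mu_j-n/r)z_j\ne0$. If some value other than $n/r$ occurs fewer than $r-2$ times, we can change this sum by moving one $z_j$ within its fiber of $R$. Otherwise $r=3$, where we take $z_j=\mu_j$, or $r=4$ and $\mu=(a,a,b,b)$, which is impossible for $n$ odd. The expansions of the $z_j(\xi)$ at infinity have no constant term, so $u_\mu$ cannot be a nonzero constant. We have therefore found an isolated critical point of corank one. It is an $A_k$ singularity with $k\ge2$, whose Morse points all have type $\mu$. If $K_{\lambda\mu}=1$, two adjacent vanishing cycles give $\mu$-twists generating $\SL_2(\Z)$ on a plane in $H_\lambda$.

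Taking $\mu=\lambda$ and applying Lemma \ref{sp} to $\Gamma^\lambda$ proves $(*)$, unless the short columns all have height $1$ or all have height $r-1$. In those cases $V_\lambda$ is, up to a determinant, $\operatorname{Sym}^\ell\C^r$ or its dual, and $\ell\ge2$.

If $\ell\ge4$, take $\mu$ to be $\pm(\ell-1,1,0,\dots,0)$ plus a constant. Lemma \ref{sp} shows that the image of $\Gamma$ is arithmetic. Moreover $(w(\lambda)-d)/2\ge2$, so by unimodality the two middle Hodge numbers of $H_\lambda$ are at least two. Thus the rank is at least two.

If $\ell=2$ or $3$, apply Lemma \ref{gram}, placing two rows of different lengths at the double root and every other row at its own simple root. The contribution to $H_\lambda$ is $M_\ell$, and $T_0$ is a $\lambda$-twist. By \eqref{pascal}, $T_0$ and $T_1$ generate $\Gamma_1(\ell)\subset\SL_2(\Z)$ on $\langle\epsilon_0,\epsilon_1\rangle$, so the image of $\Gamma$ is arithmetic. Since $T_0T_1$ has finite order, the normal closure of $T_0$ has finite index in $\Gamma_1(\ell)$. This gives $(*)$ even if $\dim H_\lambda=2$.
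\end{proof}

\subsection{Fillings}
From now on $n$ is even, so $w(\lambda)$ is even and at least $2r+2$. Index the coordinates by the boxes of $\lambda$.

\begin{definition}
Suppose the multiple roots of $Q'$ all have the same multiplicity $\nu\in\{2,3\}$. Place a root in each box so that no root occurs in a column more often than its multiplicity. A pair consisting of a column and a multiple root is \textit{partial} if the root occurs there $c$ times with $0<c<\nu$. We call the resulting critical point $x^0$ a \textit{filling} if there are exactly four partial pairs when $\nu=2$, or exactly three when $\nu=3$.
\end{definition}

At a filling, give weight $1/2$ to the displacements $v_i$ from simple roots. Give weight $1/(\nu+1)$ to the displacements $y_i$ from multiple roots, corrected by a common multiple of $\sum v_i$ so that $\sum y_i=0$. The initial form of the equation is
\[G=\sum\kappa_{a(i)}y_i^{\nu+1}+(\text{a nondegenerate quadratic form in }v),\]
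where $\kappa_a\ne0$ depends on the multiple root $z_a$. Up to scale, the nonzero singular points of $G$ are given by
\begin{equation}\label{sing}
v=0,\qquad y_i=\kappa_{a(i)}^{-1/\nu}\zeta_i,\qquad\zeta_i^\nu=1,\qquad\sum y_i=0,
\end{equation}
and the Hessian there has rank $n-2$. Up to a constant, $\Delta_0$ is the product of the differences $y_i-y_j$ over boxes sharing a column and a root. Summing over all pairs of a column and a multiple root, we find that $\Delta_0\,dx$ has weight
\[\frac n2-\frac1{\nu+1}-\sum\frac{c(\nu-c)}{2(\nu+1)}=\frac n2-1.\]
By \eqref{bw}, the degree condition of Lemma \ref{period} is then exactly the condition that $\lambda$ be large.

\begin{proposition}\label{smooth}
If $\lambda$ has a filling for which $G$ has an isolated singularity, then $(*)$ holds.
\end{proposition}
\begin{proof}
The Jacobian ring surjects onto $\C[y]/(y_i^\nu,\sum y_i)$. The polynomial $\Delta_0$ is nonzero in $\C[y]/(y_i^\nu)$. It is a product of Specht polynomials, so it has minimal degree in its isotypic component for the stabilizer of $x^0$, and cannot be a multiple of the invariant $\sum y_i$. So Lemma \ref{period}(1) gives a cycle in the link of $x^0$ with nonzero $\lambda$-component.

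The product of the local monodromies over the orbit of $x^0$ is a product of twists, and so lies in $\Gamma$. The singularities are semi-quasihomogeneous, so it has finite order on the Milnor lattices. A power of it is therefore $1+Z$, where $\im Z$ lies in the image of their radicals. Hence $Z^2=0$, and every local twist $T$ satisfies $TZ=Z$.

Let $\rho$ be the restriction from the limit cohomology to the sum, over the orbit, of the eigenvalue one parts of the cohomology of the Milnor fibers. It is a morphism of mixed Hodge structures \cite{St2}. Its target is pure, and is polarized by the variation pairing $S$ \cite[Theorem 10.30]{He}. Also $(Zx,x')$ is a fixed nonzero multiple of $S(\rho x,\rho x')$. The link cycle is monodromy invariant, so $\rho$ is nonzero on the $\lambda$-isotypic part. The image of that part is a Hodge substructure, on which $S$ is nondegenerate. So $Z\ne0$ on $H_\lambda$. In particular some local twist is nontrivial there, and Lemma \ref{sq} applies.
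\end{proof}

\begin{proposition}\label{nodal}
Suppose $\lambda$ has a filling with a single double root, used $k$ times, in which not every simple root is used exactly $k/2$ times. Then $(*)$ holds.
\end{proposition}
\begin{proof}
The number $k$ is even, and Lemma \ref{gram} applies for general roots. Let $T$ be the twist given by the $\delta_I$ with $|I|=k/2$. Applying the other twists, in decreasing order of $|I|$, carries these cycles to
\[\delta_I'=\sum_{J\subset I}(-1)^{|I\smallsetminus J|}\delta_J.\]
Let $T'$ be the corresponding conjugate of $T$. With $\varepsilon=(-1)^{k/2}$ we have $(\delta'_I,\delta_K)=[K=I]+\varepsilon[K\subset I^c]$. Put $\alpha_I=\delta_I+\varepsilon\delta_{I^c}$ and $\beta_I=\delta_I-\varepsilon\delta_{I^c}$, and define $\alpha_I',\beta_I'$ likewise. Then $e_I=\alpha_I'-\alpha_I$ lies in the radical of $M$. The vectors $\alpha_I,\beta_I,\beta_I'$, taken over unordered pairs $\{I,I^c\}$, are mutually orthogonal. Hence
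\[(TT')^2=\exp\sum e_I\wedge\alpha_I,\]
where here and below we also sum over the orbit of $x^0$.

The permutation module on $k/2$-element subsets is multiplicity free. So in terms of \eqref{Mm} the exponent is $\sum_m(e_m\wedge\alpha_m)\otimes\iota_m$, where $e_m$ is in the radical of $M_m$ and $\iota_m$ is a positive definite invariant tensor on the Specht module. By \eqref{pascal}, the radical of $M_4$ is spanned by $2\epsilon_0-\epsilon_1$. The quotient $A$ has Gram matrix $\left(\begin{smallmatrix}2&6\\6&12\end{smallmatrix}\right)$, so it is indefinite and anisotropic. On $M_4$, the twists $T$ and $T'$ are the reflections in $\epsilon_2$ and $\epsilon_2+3(2\epsilon_0-\epsilon_1)$. Thus $e_4\wedge\alpha_4\ne0$.

The operators $\sum_m(e_m\wedge v_m)\otimes\iota_m$ commute with each other. Those with a positive multiple exponentiating into $\Gamma$ form a subspace of $\bigoplus_{e_m\ne0}M_m/e_m$, stable under the local twists. We have just seen that it maps onto the irreducible module $A$. Each $M_m$ has a connected Dynkin diagram, so it has one nontrivial composition factor. These factors are pairwise distinct, since the number of twists acting nontrivially is $m/2+1$. So our subspace contains $A$ itself. For $v\in A$ we obtain operators
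\[N_v=\sum_j(e_4\otimes b_j)\wedge(v\otimes b_j),\]
where $b_j$ is a real orthonormal basis of the induced Specht module. They satisfy the identities of Lemma \ref{so}, with $(\Phi x,x)=-\sum_j(x,e_4\otimes b_j)^2$.

It remains to see that $\Phi\ne0$ on $H_\lambda$. In \eqref{sing}, choose opposite signs within each column containing the double root twice, and two of each sign on the four partial pairs. Then Lemma \ref{period}(2) applies. Since $\Delta_0$ is a Specht polynomial of shape $(k/2+2,k/2-2)$, projecting the cycle to the summand $m=4$ does not change the limiting period. The projected class lies in the radical of $M$, so it is a combination of the $e_4\otimes b_j$, and it has nonzero $\lambda$-component.
\end{proof}

\begin{proposition}\label{rest}
Statement $(*)$ holds if $r=3$ and the short columns have heights $(1,1,2,2)$, $(1^6)$ or $(2^6)$. It also holds if $r=5$ and they have heights $(1,1,1)$, $(4,4,4)$, $(2,2)$, $(2,3)$ or $(3,3)$.
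\end{proposition}
\begin{proof}
For $r=3$ use one double root. For $r=5$ use one triple root if $\ell=3$, and two double roots if $\ell=2$. In each case there is a filling, and \eqref{sing} has a solution with $\Delta_0\ne0$. Indeed, for $\nu=2$ we balance the signs on the partial pairs of each root, and for $\nu=3$ we rotate the cube roots of unity through the three short columns. Let $X_0$ be the singular hypersurface, with parameters $(u_0,t_0)$. Its singularities need not be isolated.

Let $\Gamma_0$ be the local monodromy group at $(u_0,t_0)$, acting on $H_\lambda$. A general point of a branch of the discriminant gives a hypersurface with only nodes or, on $u=0$, only $A_k$ singularities. So $\Gamma_0$ is generated by elements $T$ of finite order with $\im(T-1)$ positive definite.

Take a general arc through $(u_0,t_0)$, and let $N$ be the logarithm of a unipotent power of its monodromy on $H_\lambda$. Let $J\subset H_\lambda$ be the part coming from compact cycles in the smooth locus of $X_0$. It is fixed by $\Gamma_0$. It is a substructure of the limit mixed Hodge structure, being the image of compactly supported cohomology. The cycle of Lemma \ref{period} can be moved off any other compact cycle, so $I=J\cap J^\perp\ne0$. The intersection form polarizes $\operatorname{Gr}^W_{n-2}\ker N$ \cite{Sc}. Hence the isotropic substructure $I$ lies in $W_{n-3}$, and $N\ne0$.

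We claim that $N$ has rank two. Since $2d\le w(\lambda)<4d$, the space $H_\lambda$ has only three Hodge pieces, and the Hodge--Riemann relations give $(Nx,Nx)\le0$. If $w(\lambda)=2d$, the outer Hodge numbers are $1$, and the claim follows.

The other cases are $(1^6)$ and $(2^6)$. There we may take $Q=x^4/4-3x^2/2$ and $(u_0,t_0)=(0,-3n/2)$. At a critical point over $(u_0,t_0)$, the vector $(\mu_j-n/3)$ is orthogonal to $(1,1,1)$, $(z_j)$ and $(z_j^2)$. For nonconstant $\mu$ this forces $z=\pm(1,1,-2)$ and $\mu_3=n/3$. No critical points come from infinity, since $u_\mu$ has a pole there. So for small $u\ne0$, the critical values near $t_0$ come from two orbits of each type $(n/3+i,n/3-i,n/3)$ with $i\ge1$. The multiplicity $K_{\lambda\mu}$ is $1$ for $i\le2$ and $0$ otherwise. Thus the local vanishing cycles span a subspace $E\subset H_\lambda$ of dimension at most four. On $H_\lambda/E$ the group $\Gamma_0$ is generated by a meridian of $u=0$, so $\im N\subset E$. The inclusion is strict because vanishing cycles are positive. As the rank of $N$ is even, the claim follows.

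If $N^2=0$, then $W_{n-3}=\im N$ is a Hodge structure of rank two and odd weight. So it equals $I$, and Lemma \ref{sq} applies to $N$ and any nontrivial generator of $\Gamma_0$.

Otherwise $N=e\wedge v$ with $I=\Q e$ and $(v,v)<0$. Put $A=A_{\Gamma_0}(e)$, which contains $v$. The group $\Gamma_0$ fixes no $v_0\in e^\perp/e$ with $(v_0,v)\ne0$. For otherwise $g\mapsto gv_0-v_0\in\Q e$ would be a homomorphism killing the generators but not $\exp N$. In particular some generator $T$ moves $v$, so $A$ also contains a positive vector. There are three cases.
\begin{itemize}
\item If $A$ has a radical vector $e'\ne0$, then $(T-1)e'$ is isotropic and hence zero. Lemma \ref{sq} applies to a multiple of $e\wedge e'$.
\item If $A$ is a hyperbolic plane, then $\Gamma_0$ acts on it through a finite group generated by reflections in positive vectors. This group preserves each half of the negative cone, so averaging $v$ gives a forbidden $v_0$.
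\item Otherwise $A$ contains an indefinite anisotropic plane, and Lemma \ref{so} applies.\qedhere
\end{itemize}
\end{proof}

\subsection{Every large partition is covered}
\begin{proof}[Proof of $(*)$ for $n$ even]
Suppose first that $\ell\ge4$. With a single double root, any four short columns can be made the partial ones. We check when Proposition \ref{nodal} applies.

Let $r=3$, with $m_h$ columns of height $h$, and suppose $i$ of the partial columns have height one. Then $k-2l_3=6i-12-2m_1+2m_2$. There are two choices of $i$ unless $\ell=4$ or $m_1m_2=0$. So this number can be made nonzero unless $(m_1,m_2)$ is $(2,2)$, $(6,0)$ or $(0,6)$. These cases are in Proposition \ref{rest}.

Let $r\ge4$. If a column uses some but not all of the simple roots, we can exchange one of them for another, and one of the two fillings will do. Such a column exists if a partial column has height between $2$ and $r-2$, or if a non-partial column has height $1$ or $r-1$. This leaves $\ell=4$ with all heights in $\{1,r-1\}$. There Proposition \ref{nodal} applies unless the heights are $(1,1,r-1,r-1)$.

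It remains to treat these heights and the case $\ell\le3$. Recall that $w(\lambda)$ is even and at least $2r+2$. If $\ell=3$, then $r\ge4$, and the heights can all be $1$, or all be $r-1$, only for odd $r\ge5$. If $\ell=2$, then $r\ge5$ and some height lies between $2$ and $r-2$. Moreover, for $r=5$ both heights lie in $\{2,3\}$, and for $r=6$ they are both even, or both odd with one equal to $3$. If $\ell=1$, then $r\ge9$ and the height lies between $3$ and $r-3$; it is $4$ or $5$ when $r=9$.

The cases not in Proposition \ref{rest} are listed below. For each short column, the last entry records how often each multiple root is used. Here $\bullet$ stands for $1$ or $2$, and $\circ$ stands for $0$ or $\nu$. These are chosen so that the remaining boxes can be filled with distinct simple roots, which the bounds on the heights allow.
\begin{center}
\begin{tabular}{l|l|l|l}
\hline
$r$&\textbf{short columns}&\textbf{multiple roots}&\textbf{filling}\\ \hline
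$\ge4$&$(1,1,r-1,r-1)$&one triple&$1;1;2;3$\\
$\ge4$&$\ell=3$, not all $1$, not all $r-1$&one triple&$\bullet;\bullet;\bullet$, not all equal\\
$\ge7$&$(1,1,1)$&two triple&$10;10;01$\\
$\ge7$&$(r-1,r-1,r-1)$&two triple&$23;23;32$\\
$\ge7$&$\ell=2$&two triple&${\bullet}{\bullet};{\bullet}{\circ}$\\
$\ge9$&$\ell=1$&three triple&${\bullet}{\bullet}{\bullet}$\\
$6$&$\ell=2$, even heights&three double&$11{\circ};1{\circ}1$\\
$6$&$\ell=2$, odd heights&three double&$111;1{\circ}{\circ}$
\end{tabular}
\end{center}
We claim that \eqref{sing} has no solution for general positions of the roots, so that Proposition \ref{smooth} applies. If $z_a$ is used $k_a$ times, a solution gives a relation $\sum_a\rho_a\kappa_a^{-1/\nu}=0$, where $\rho_a$ is a sum of $k_a$ roots of unity of order dividing $\nu$. There are finitely many possible $\rho_a$, and each determines $k_a$ modulo $\nu$.

If there is a simple root, the functions $\kappa_a^{-1/\nu}$ of the roots are linearly independent, as we see by moving that root towards $z_a$. So a relation would force $\nu\mid k_a$ for all $a$, which fails in every row. If there is no simple root, then $r=6$ or $9$ and there are three multiple roots. Up to a common factor, $\kappa_a^{-1/\nu}=\prod_{a'\ne a}(z_a-z_{a'})^{-1}$, and the only relation among these is that their sum vanishes. This would force the $k_a$ to be congruent modulo $\nu$, and they are not.
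\end{proof}

\section{A formula for the monodromy of symmetric cubics}\label{s6}

\begin{proof}[Proof of Theorem \ref{Cubic}]
A symmetric cubic has the form $a\sum y_i^3+bs\sum y_i^2+cs^3$. Where $ab\ne0$, rescaling $s$ and the equation identifies this family with the product of a torus and a single pencil. So $\Gamma=\Pi$. By Proposition \ref{fixed} the vanishing cycles span $H$. As $H$ is nondegenerate, it is the quotient of the lattice of Lemma \ref{gram}(2) by its radical. Decomposing as in \eqref{Mm} gives the theorem.
\end{proof}

\begin{example}\label{K4}
For $n=4$, the spaces $W_4$ and $W_2$ are lines, and the two generators act on them by $(-1,1)$ and $(-1,-1)$. So $\Gamma_{4,3}$ is the Klein 4-group.
\end{example}

The large partitions correspond to odd $m\ge3$ and even $m\ge6$. We will find thinness in a product of two factors, as happens in Nori's example \cite{No}.

\begin{proof}[Proof of Theorem \ref{A} for $d=3$]
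Suppose $n$ is odd. By \eqref{pascal}, the spaces $W_3,W_5,W_7$ are planes. In the basis $-\epsilon_0,\epsilon_1$, the generators $U_i=T_i^{-1}$ are
\[\begin{array}{c|cccc}
&U_0&U_1&U_2&U_3\\ \hline
W_3&\left(\begin{smallmatrix}1&3\\0&1\end{smallmatrix}\right)&\left(\begin{smallmatrix}1&0\\-1&1\end{smallmatrix}\right)\\[3pt]
W_5&\left(\begin{smallmatrix}1&5\\0&1\end{smallmatrix}\right)&\left(\begin{smallmatrix}1&0\\-1&1\end{smallmatrix}\right)&\left(\begin{smallmatrix}-3&8\\-2&5\end{smallmatrix}\right)\\[3pt]
W_7&\left(\begin{smallmatrix}1&7\\0&1\end{smallmatrix}\right)&\left(\begin{smallmatrix}1&0\\-1&1\end{smallmatrix}\right)&\left(\begin{smallmatrix}-5&12\\-3&7\end{smallmatrix}\right)&\left(\begin{smallmatrix}-14&45\\-5&16\end{smallmatrix}\right)
\end{array}\]
The product along each row has trace $-1$, hence order three.

On $W_3$ the group is $\Gamma_1(3)$, which settles $n=3$. On $W_5$ we have $U_2U_0U_1U_2(0,1)=-(3,1)$ and $U_1^{-1}U_0^{-1}(3,1)=-(2,1)$. These vectors form a basis of $\Z^2$, so two conjugates of $U_1$ generate $\SL_2(\Z)$. The normal closure of $U_0$ has finite index in it, because the $(2,3,5)$ triangle group is finite. For $n=5$ this generator acts trivially on $W_3$, so $\Gamma_{5,3}$ is arithmetic.

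For $W_7$, consider the polygon in the upper half plane with successive vertices
\[\infty,\quad\frac{-21+\sqrt{-3}}6,\quad0,\quad\frac{53+\sqrt{-3}}{38},\quad2,\quad\frac{71+\sqrt{-3}}{26},\quad3,\quad\frac{21+\sqrt{-3}}6.\]
The parabolics $U_0,\dots,U_3$ fix $\infty,0,2,3$ respectively, and each pairs the two sides at its fixed point. The four finite vertices form one cycle, with angles less than $10^\circ$, $13^\circ$, $39^\circ$ and $61^\circ$. Their sum is a multiple of $120^\circ$, so it equals $120^\circ$. By Poincar\'e's polygon theorem, the group on $W_7$ has presentation $\langle U_0,\dots,U_3\mid(U_0U_1U_2U_3)^3\rangle$. The same relation holds for the corresponding elements on $W_5$. Hence for odd $n\ge7$, an element of $\Gamma$ acting trivially on $W_7$ acts trivially on $W_5$, and the index is infinite.

Suppose $n$ is even. For $n=4$ the group $C_{4,3}$ is finite. The spaces $W_6$ and $W_8$ have signature $(1,2)$, and the $T_i$ act on their hyperbolic planes as half-turns about the points $\epsilon_i$.

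On $W_6$, the element $-T_0T_1T_2$ has trace $2$, so it is a rotation through $60^\circ$. Its center and the images of that center under $T_2$ and $T_1T_2$ form a triangle with midpoints $\epsilon_0,\epsilon_1,\epsilon_2$. The angle sum is less than $180^\circ$ and congruent to $\pm60^\circ$ modulo $360^\circ$, so it is $60^\circ$. By Poincar\'e's theorem, the projective group is cocompact, with defining relations $T_i^2=(T_0T_1T_2)^6=1$. A cocompact subgroup of a discrete group has finite index, which settles $n=6$.

In $W_8$ we have $\epsilon_3=14\epsilon_0-7\epsilon_1+3\epsilon_2$. In the basis $\epsilon_0,\epsilon_1,\epsilon_2$, put
\[x_0=(-35,14,-4),\quad x_1=(35,14,-4),\quad x_2=(35,-21,-4),\quad x_3=(35,-21,11).\]
These vectors have square $210$, and $T_i$ exchanges $x_i$ with $x_{i+1}$, with indices modulo four. The vectors $(-1)^ix_i$ lie on one sheet of the hyperboloid. The relation $15x_0+3x_1+4x_2+8x_3=0$ then shows that they span a convex quadrilateral. Its angles are less than $61^\circ$, $13^\circ$, $18^\circ$ and $31^\circ$, and $T_0T_1T_2T_3$ has trace $0$, so their sum is $120^\circ$. The projective group therefore has defining relations $T_i^2=(T_0T_1T_2T_3)^3=1$.

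For even $n\ge8$, the projective groups on $W_8$ and $W_6$ thus have the common quotient
\[\langle a,b,c\mid a^2,\ b^2,\ c^2,\ (abc)^3\rangle,\]
and the two maps from $\Gamma$ to it agree. This is an infinite Fuchsian group. So the image of $\Gamma$ has infinite index in the product of the two projective groups, and $\Gamma$ has infinite index in $C_{n,3}$.
\end{proof}

\end{document}
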